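# A complete first-order multiplier rule for a tumor growth model with double obstacle potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the control-constrained tumor growth problem for which Signori derived optimality conditions by the deep quench method. We prove a multiplier rule that is equivalent to the absence of feasible descent directions. It needs no constraint qualification, no strict complementarity and no regularity of the free boundary. In particular, every local minimizer satisfies two systems that lie between M-stationarity and strong stationarity. Strong stationarity holds if, near the pure phases, the control bounds are inactive and the proliferation function is positive. An example shows that it fails in general.

## 1. The problem and previous results

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain and $Q=\Omega\times(0,T)$. Put $H=L^2(\Omega)$, $V=H^1(\Omega)$, $W=\{v\in H^2(\Omega):\partial_nv=0\}$, and
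$$Y=H^1(0,T;H)\cap L^2(0,T;W)\subset C([0,T];V),\qquad E=L^\infty(0,T;H)\cap L^2(0,T;V)\subset L^3(Q).$$
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(Q)$ or $L^2(Q)^2$. Superscripts $\pm$ denote positive and negative parts, so $s=s^+-s^-$. Subscripts $\pm$ label the two obstacles. Let $L=\beta\partial_t-\Delta$ and $L^*=-\beta\partial_t-\Delta$.

The state system is
$$
\begin{aligned}
\alpha\partial_t\mu+\partial_t\varphi-\Delta\mu&=R-h(\varphi)u_1,\\
L\varphi+\xi&=f:=\mu+\chi\sigma-\pi(\varphi),\qquad \xi\in\partial I_{[-1,1]}(\varphi),\\
\partial_t\sigma-\Delta\sigma+\chi\Delta\varphi&=-R+u_2,
\end{aligned}\tag{1}
$$
with $R=P(\varphi)(\sigma+\chi(1-\varphi)-\mu)$, homogeneous Neumann conditions, and initial data $(\mu_0,\varphi_0,\sigma_0)$. Over $u=(u_1,u_2)\in U_{ad}$ we minimize
$$J(u)=\tfrac{b_1}2\|\varphi-\varphi_Q\|^2+\tfrac{b_2}2\|\varphi(T)-\varphi_\Omega\|_H^2+\tfrac{b_3}2\|\sigma-\sigma_Q\|^2+\tfrac{b_4}2\|\sigma(T)-\sigma_\Omega\|_H^2+\tfrac{b_0}2\|u\|^2+j(u).$$

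We assume throughout:

- $\alpha,\beta>0$, $\chi\ge0$, $b_i\ge0$, and $P,h,\pi\in C^2(\mathbb R)$ with $P\ge0$.
- $\mu_0,\varphi_0,\sigma_0,\varphi_\Omega,\sigma_\Omega\in V$, $|\varphi_0|\le1$, and $\varphi_Q,\sigma_Q\in L^2(Q)$.
- $U_{ad}\subset L^2(Q)^2$ is nonempty, closed, convex and bounded in $L^\infty(Q)^2$.
- $j:L^2(Q)^2\to\mathbb R$ is convex and continuous.

Problem $(P_0)$ of Signori [1] is the case $\chi=0$, $h=0$, $j=0$, $U_{ad}=\{0\}\times\{u_*\le u_2\le u^*\}$. In that case our assumptions follow from his. The additional terms are the chemotaxis, drug and sparsity terms of [2].

### Stationarity concepts

Let $q$ be the adjoint state of the second equation in (1), and let $\lambda$ be the multiplier of the constraint $|\varphi|\le1$. *Weak stationarity* requires $\lambda=0$ where $|\varphi|<1$, and $q=0$ where $\xi\ne0$. On the biactive set $\{|\varphi|=1,\ \xi=0\}$, the usual hierarchy reads, in pointwise notation:

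- *C-stationarity:* $q\lambda\ge0$.
- *M-stationarity:* $q\lambda=0$, or both $\varphi q<0$ and $\varphi\lambda<0$.
- *Strong stationarity:* $\varphi q\le0$ and $\varphi\lambda\le0$.

C-stationarity together with either one of the two strong sign conditions is more restrictive than M-stationarity.

### Previous results

The main theorem of [1] gives, for global minimizers, a variational inequality for the control and an adjoint system containing a functional $\lambda$. Its slackness statements concern the approximating sequence, and the limit system does not relate $\lambda$ or $q$ to the contact set. Colli, Signori and Sprekels [2] extended the deep quench conditions to (1).

For related problems, the strongest results I know are the following.

- Hintermüller and Wegner [3] obtained a form of C-stationarity for the double obstacle Cahn–Hilliard system. Hintermüller and Keil [4] obtained strong stationarity for a time-discrete Cahn–Hilliard–Navier–Stokes system.
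- Christof [5] proved strong stationarity for the unilateral parabolic obstacle problem when the control directions are dense. Blomeyer and Christof [6] recently proved directional differentiability for the scalar bilateral problem, and left stationarity systems to future work.
- With control constraints, strong stationarity can fail already for the elliptic obstacle problem [7]. There, M-stationarity was obtained under an additional hypothesis of convergence in capacity [8]. Harder and Wachsmuth [9] proved it for a class of problems in Lebesgue spaces.
- In finite dimensions, Harder [10] proved C-stationarity together with a prescribed strong sign condition, using the Poincaré–Miranda theorem.

### What is new

Theorem A below is a multiplier rule that is necessary and sufficient for first-order optimality. Theorem B gives function space versions of Harder's conditions without any further hypothesis, and a criterion for strong stationarity. To my knowledge, neither such an equivalence nor unconditional M-type stationarity was known for a control-constrained, time-continuous obstacle problem.

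The proof does not regularize the state equation. It chooses an adjoint state and a trial descent step simultaneously, by Schauder's theorem. The use of one multiplier per branch follows the finite-dimensional theory [10, 11]. Our branches are parabolic analogues of the relaxed Dirichlet problems of Dal Maso and Mosco [12], which Rauls and Wachsmuth [13] used for the elliptic obstacle problem.

## 2. Main results

Fix $\bar u\in U_{ad}$, and mark its state by bars. We call $\bar u$ **B-stationary** if
$$\liminf_{t\downarrow0}\frac{J(\bar u+t(v-\bar u))-J(\bar u)}t\ge0\qquad\text{for all }v\in U_{ad}.$$
Every local minimizer, in the $L^2$ or the $L^\infty$ sense, is B-stationary.

By Lemma 1 below, $\bar\varphi$ is continuous on $Q'=\overline\Omega\times(0,T]$. Hence the contact sets $A_\pm=\{\bar\varphi=\pm1\}$ and $A=A_+\cup A_-$ are closed in $Q'$. Let $\mathcal M=C_0(Q')^*$ be the space of finite signed Radon measures on $Q'$.

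### The adjoint system

For $q\in L^2(Q)$, let $(p,r)\in Y^2$ solve the linear system
$$
\begin{aligned}
-\alpha\partial_tp-\Delta p+P(\bar\varphi)(p-r)&=q,&p(T)&=0,\\
-\partial_tr-\Delta r-P(\bar\varphi)(p-r)&=\chi q+b_3(\bar\sigma-\sigma_Q),\quad&r(T)&=b_4(\bar\sigma(T)-\sigma_\Omega).
\end{aligned}\tag{2}
$$
With $\rho=P'(\bar\varphi)(\bar\sigma+\chi(1-\bar\varphi)-\bar\mu)-\chi P(\bar\varphi)\in L^\infty(0,T;L^6(\Omega))$, define
$$
\begin{aligned}
g[q]&=b_1(\bar\varphi-\varphi_Q)+\partial_tp-\chi\Delta r+\rho(p-r)-h'(\bar\varphi)\bar u_1p-\pi'(\bar\varphi)q,\\
d[q]&=b_0\bar u+(-h(\bar\varphi)p,\ r),\\
F[q]&=(g[q],q_T),\qquad q_T=\tfrac{b_2}\beta(\bar\varphi(T)-\varphi_\Omega).
\end{aligned}
$$
By linear parabolic theory, $g[\cdot]$ and $d[\cdot]$ are continuous affine maps into $L^2(Q)$ and $L^2(Q)^2$. Moreover,
$$\int_t^T\|g[q]\|_H^2\le C\Big(1+\int_t^T\|q\|_H^2\Big)\qquad(0\le t\le T).\tag{3}$$

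Let $D=L^2(Q)\times V$ be the space of pairs $F=(g,z_T)$ of a source and a terminal value. Order and positive parts in $D$ are taken componentwise. As in [1], let
$$\mathcal W=\{v\in H^1(0,T;V^*)\cap L^2(0,T;V):v(0)=0\}.$$
For $v\in\mathcal W$ and $z\in E$, put $F(v)=(g,v)+\beta\int_\Omega z_Tv(T)$ and
$$\langle F-L^*z,v\rangle=F(v)-\beta\int_0^T\langle\partial_tv,z\rangle-\int_Q\nabla z\cdot\nabla v.$$
For $v\in\mathcal W\cap Y$ this equals $F(v)-(z,Lv)$.

For $\nu\in\mathcal M$, the equation $L^*z+\nu=F$ means that this functional equals $\int v\,d\nu$ for all $v\in\mathcal W\cap C(\overline Q)$. These test functions are dense in $C_0(Q')$, so $\nu$ is determined by $z$ and $F$. We then write $\langle\nu,v\rangle$ for the functional on all of $\mathcal W$.

**Definition.** A **C-multiplier** is a pair $(q,\lambda)\in E\times\mathcal M$ with the following properties.

- **(C1)** $L^*q+\lambda=F[q]$.
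- **(C2)** $(d[q],v-\bar u)+j(v)-j(\bar u)\ge0$ for all $v\in U_{ad}$.
- **(C3)** $\lambda$ is concentrated on $A$, and $q\bar\xi=0$ a.e.
- **(C4)** For both signs and all $0\le\psi\in C^1(\overline Q)$ with $\psi(0)=0$,
$$\frac\beta2\int_Q(q^\pm)^2\partial_t\psi+\int_Q\nabla q^\pm\cdot\nabla(\psi q^\pm)\le\pm\int_Qg[q]\,q^\pm\psi+\frac\beta2\int_\Omega(q_T^\pm)^2\psi(T).$$

Condition (C4) is the inequality $\pm\lambda q^\pm\ge0$, with the product expressed through (C1). For $(P_0)$, conditions (C1) and (C2) are the limit system of [1], where $\lambda$ is only known to lie in $\mathcal W^*$. Our $(q,\lambda)$ has the opposite sign. We have also corrected two misprints there: $\pi''$ in place of $\pi'$, and the sign of the gradient term.

### Branches

For $0\le w\in L^\infty(Q)$ and $F=(g,z_T)\in D$, let $G_wF\in Y$ solve $L^*z+wz=g$, $z(T)=z_T$. Call a sequence of pairs of weights $0\le w_{k,\pm}\in L^\infty(Q)$ **admissible** if there are numbers $0<\varepsilon_k\to0$ such that
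$$w_{k,\pm}=0\ \text{ a.e. on }\{\pm\bar\varphi<1-\varepsilon_k\},\qquad\int_Q\frac{(\bar\xi^\pm)^2}{1+w_{k,\pm}}\le\varepsilon_k^2.\tag{4}$$

A **branch** is a pair of operators $G_\pm:D\to E$ such that, for some admissible sequence, $G_{w_{k,\pm}}F\to G_\pm F$ in $L^2(Q)$ for every $F\in D$. Branches depend on $\bar u$ only through $(\bar\varphi,\bar\xi)$. By Lemma 3, there are measures $N_\pm F$ concentrated on $A_\pm$ with
$$L^*G_\pm F+N_\pm F=F.$$
A pair $(q,\lambda)$ is **adapted** to the branch if, for $F=F[q]$ and both signs,
$$q^\pm\le G_\pm(F^\pm)\ \text{ a.e. in }Q,\qquad\pm\lambda\le N_\pm(F^\pm)\ \text{ on }A_\pm.\tag{5}$$

Informally, $G_\pm$ solves the backward heat equation with a possibly relaxed Dirichlet condition on a set between $\{\pm\bar\xi>0\}$ and $A_\pm$. This set may have measure zero. Condition (5) prescribes the strong sign of $q$ on that set and the strong sign of $\lambda$ off it.

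**Theorem A.** *A control $\bar u\in U_{ad}$ is B-stationary if and only if every branch has an adapted C-multiplier.*

To state explicit consequences, consider the convex cone of feasible directions
$$\mathcal R=\{v\in L^2(0,T;V):|\bar\varphi+\tau v|\le1\text{ a.e. for some }\tau>0\},$$
and its closure $\mathcal T$ in $L^2(0,T;V)$. The two strong sign conditions are:

- **(Sq)** $q\in\mathcal T$.
- **(Sλ)** $\langle\lambda,v\rangle\ge0$ for all $v\in\mathcal W\cap\mathcal R$ with $v\bar\xi=0$ a.e.

The first implies $\bar\varphi q\le0$ a.e. on $A$. The second implies $\bar\varphi\lambda\le0$ as a measure on $A\setminus\operatorname{supp}\bar\xi$. We call $\bar u$ **strongly stationary** if one C-multiplier satisfies both.

**Theorem B.** *Let $\bar u$ be B-stationary, for instance a local minimizer.*

1. *There is a C-multiplier satisfying* (Sq).
2. *There is a C-multiplier satisfying* (Sλ).
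3. *For $(P_0)$, let $O=\{u_*<\bar u_2<u^*,\ P(\bar\varphi)>0\}$. All pairs satisfying* (C1) *and* (C2) *have the same $q$ a.e. on $O$. If $O$ contains $\{|\bar\varphi|>1-\varepsilon\}$ up to a null set for some $\varepsilon>0$, then $\bar u$ is strongly stationary. If $O$ has full measure, the multiplier is unique and is adapted to every branch.*

Section 7 shows that the multipliers in parts 1 and 2 cannot in general be chosen equal.

## 3. Preliminaries

We use Schauder's theorem in the following form. Let $\Gamma:L^2(Q)\to L^2(Q)$ be continuous and compact, and suppose that
$$\|(\Gamma f)(t)\|_H^2\le C_0\Big(1+\int_0^t\|f\|_H^2\Big)\quad\text{for a.e. }t.\tag{6}$$
Then $\Gamma$ preserves the closed bounded convex set $\{f:\int_0^t\|f\|_H^2\le e^{C_0t}-1\text{ for all }t\}$. So it has a fixed point with $\|f\|^2\le e^{C_0T}$. The same holds with time reversed.

Well-posedness of (1) is known in the settings of [1, 2]. We include the short argument together with the other facts we need.

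**Lemma 1.** *For $u\in U_{ad}$, system (1) has a unique solution $(\mu,\varphi,\sigma,\xi)\in Y^3\times L^2(Q)$, bounded in this space uniformly in $u$. The function $\varphi$ is continuous on $Q'$, and*
$$\xi=f\,\mathbf 1_{\{|\varphi|=1\}}\quad\text{a.e.}\tag{7}$$
*Write $\delta u=u-\bar u$, $\delta\varphi=\varphi-\bar\varphi$, and so on. Then $\delta\varphi\in C(\overline Q)$ and*
$$\|\delta\mu\|_E+\|\delta\varphi\|_E+\|\delta\sigma\|_E\le C\|\delta u\|.\tag{8}$$
*As $\|\delta u\|\to0$, we have $\delta\varphi\to0$ uniformly and $\delta\xi\rightharpoonup0$ in $L^2(Q)$.*

*Proof.* Given $f\in L^2(Q)$, the scalar problem $L\varphi+\xi=f$, $\xi\in\partial I_{[-1,1]}(\varphi)$, $\varphi(0)=\varphi_0$ has a unique solution in $Y\times L^2(Q)$, by the standard theory of subgradient flows [14]. Its norm on $(0,t)$ is at most $C(1+\|f\|_{L^2(0,t;H)})$, and $f\mapsto\varphi$ is Lipschitz into $E$.

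Given $\varphi$, the other two equations are linear in $(\mu,\sigma)$ with bounded coefficients. Their solution obeys the same bound in $Y^2$. Thus $\Gamma f=\mu+\chi\sigma-\pi(\varphi)$ is compact and satisfies (6), uniformly in $u$. It is continuous by compactness and uniqueness for the linear system. This gives existence and the uniform bounds.

For (8), subtract the equations for two solutions. Test the differences with $\alpha\delta\mu+\delta\varphi$, $K\delta\varphi$ and $\delta\sigma$, respectively. We have $\delta\xi\,\delta\varphi\ge0$, and for large $K$ the mixed gradient terms are absorbed. Since $\bar\mu,\bar\sigma\in L^\infty(0,T;L^6(\Omega))$,
$$\|\delta R\|_H+\|\delta(h(\varphi)u_1)\|_H\le C\big(\|\delta\mu\|_H+\|\delta\sigma\|_H+\|\delta\varphi\|_V+\|\delta u_1\|_H\big).$$
Young's and Gronwall's inequalities give (8), and also uniqueness.

If $y\in Y$ is constant a.e. on a measurable set, then $\partial_ty=\Delta y=0$ a.e. on that set. This proves (7). Hence $L\varphi=f-\xi$ is bounded in $L^6(Q)$. By maximal regularity, $\varphi-e^{t\Delta/\beta}\varphi_0$ is bounded in $W^{2,1}_6(Q)$, which embeds compactly in $C(\overline Q)$. The Neumann heat flow $e^{t\Delta/\beta}\varphi_0$ is continuous on $Q'$ and independent of $u$. The remaining claims follow from this, (8) and the uniform bounds. ∎

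By (8) and the local Lipschitz continuity of $j$, the functional $J$ is Lipschitz near $\bar u$ in $U_{ad}$. The Gagliardo–Nirenberg inequality $\|\nabla y\|_{L^4}^2\le C\|y\|_{L^\infty}\|y\|_{H^2}$ shows that every state satisfies
$$\nabla\varphi\in L^4(Q).\tag{9}$$

**Lemma 2.** *Let $0\le a_\pm\in L^\infty(Q)$ and $F=(g,z_T)\in D$. The problem*
$$L^*q+a_+q^+-a_-q^-=g,\qquad q(T)=z_T,$$
*has a unique solution $q\in Y$. As an element of $L^2(Q)$, it depends continuously on $(a_+,a_-,F)\in L^\infty(Q)^2\times D$. With $C$ independent of $a_\pm$,*
$$\|q(t)\|_H^2\le C\Big(\|z_T\|_H^2+\int_t^T\|g\|_H^2\Big),\tag{10}$$
$$\|q\|_E^2+\sum_\pm\int_Qa_\pm(q^\pm)^2\le C\|F\|_D^2,\qquad\sum_\pm\int_Qa_\pm q^\pm\le C\|F\|_D.\tag{11}$$
*The solutions for arbitrary $a_\pm$ and bounded $F$ form a relatively compact subset of $L^2(Q)$. If $0\le w\le a_\pm$, then $q^\pm\le G_w(F^\pm)$ for the same choice of sign.*

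*Proof.* The nonlinearity is monotone and Lipschitz in $q$. This gives existence, uniqueness, continuous dependence and the comparison principle.

Testing with $q$ gives (10) and the first part of (11). Testing with Lipschitz approximations of $\operatorname{sign}q$, as in [15], gives the second part. Thus $q$ is bounded in $L^2(0,T;V)$. Since $W\subset L^\infty(\Omega)$, the derivative $\partial_tq$ is bounded in $L^1(0,T;W^*)$. These two bounds imply compactness in $L^2(Q)$ by [16, Corollary 4].

Finally, $G_w(F^+)\ge0$ is a supersolution if $w\le a_+$, and $-G_w(F^-)\le0$ is a subsolution if $w\le a_-$. ∎

**Lemma 3.** *Every admissible sequence has a subsequence that generates a branch. Along a generating sequence, $w_{k,\pm}G_{w_{k,\pm}}F$ converges weakly-star in $\mathcal M$ to a measure $N_\pm F$, and $L^*G_\pm F+N_\pm F=F$. The measure $N_\pm F$ is concentrated on $A_\pm$, and $\bar\xi^\pm G_\pm F=0$ a.e. If $F\ge0$, then $G_\pm F\ge0$ and $N_\pm F\ge0$.*

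*Proof.* Apply Lemma 2 with $a_+=a_-=w_{k,\pm}$. The linear operators $G_{w_{k,\pm}}$ are uniformly bounded, and their values at each $F$ are relatively compact in $L^2(Q)$. Since $D$ is separable, a diagonal argument gives the subsequence.

By (11), the functions $w_{k,\pm}G_{w_{k,\pm}}F$ are bounded in $L^1(Q)$. Passing to the limit in the equation identifies their weak-star limit. By (4), they vanish on any compact subset of $Q'\setminus A_\pm$ for large $k$. Cauchy–Schwarz, (4) and (11) give $\int_Q\bar\xi^\pm|G_{w_{k,\pm}}F|\le C\varepsilon_k$. Nonnegativity passes to the limit. ∎

**Lemma 4.** *For $q\in E$ and $u\in U_{ad}$,*
$$J(u)-J(\bar u)=(d[q],\delta u)+j(u)-j(\bar u)+\langle F[q]-L^*q,\delta\varphi\rangle-(q,\delta\xi)+e,\tag{12}$$
*where $|e|\le C(1+\|q\|_E)\|\delta u\|^2$.*

*Proof.* Define Taylor remainders by
$$
\begin{aligned}
\delta R&=\rho\,\delta\varphi+P(\bar\varphi)(\delta\sigma-\delta\mu)+e_R,\\
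\delta(h(\varphi)u_1)&=h'(\bar\varphi)\bar u_1\delta\varphi+h(\bar\varphi)\delta u_1+e_h,\\
\delta(\pi(\varphi))&=\pi'(\bar\varphi)\delta\varphi+e_\pi.
\end{aligned}
$$
Then $|e_\pi|\le C|\delta\varphi|^2$ and
$$|e_R|+|e_h|\le C(1+|\bar\mu|+|\bar\sigma|)|\delta\varphi|^2+C|\delta\varphi|\big(|\delta\mu|+|\delta\sigma|+|\delta u_1|\big).$$
By (8), Hölder's inequality and $V\subset L^6(\Omega)$,
$$\|e_R\|_{L^1(0,T;L^{6/5})}+\|e_h\|_{L^1(0,T;L^{6/5})}+\|e_\pi\|_{L^1(0,T;H)}\le C\|\delta u\|^2.$$

Multiply the differences of the first and third equations of (1) by $p$ and $r$. Integrate by parts, add, and use (2). This gives
$$
\begin{aligned}
&(q,\delta\mu+\chi\delta\sigma)+b_3(\bar\sigma-\sigma_Q,\delta\sigma)+b_4\int_\Omega(\bar\sigma(T)-\sigma_\Omega)\delta\sigma(T)\\
&\quad=\big(g[q]-b_1(\bar\varphi-\varphi_Q)+\pi'(\bar\varphi)q,\ \delta\varphi\big)+(d[q]-b_0\bar u,\delta u)+\int_Q\big(e_R(p-r)-e_hp\big).
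\end{aligned}
$$
By the second equation of (1), $\delta\mu+\chi\delta\sigma=L\delta\varphi+\delta\xi+\pi'(\bar\varphi)\delta\varphi+e_\pi$. Substitute this and expand the squares in $J$. The result is (12).

The term $e$ consists of $\int_Q(e_R(p-r)-e_hp-e_\pi q)$ and the quadratic terms of the cost. Its bound follows from (8) and the bound for $p,r$ in $L^\infty(0,T;L^6(\Omega))$. ∎

## 4. Proof of Theorem A: necessity

Let $\bar u$ be B-stationary. Fix a branch, generated by weights $w_{k,\pm}$ with numbers $\varepsilon_k$ as in (4). Put
$$s_k=\sqrt{\varepsilon_k},\qquad\theta_k(s)=\varepsilon_k^{-3}(s-1+\varepsilon_k)^+,\qquad\Psi=j+I_{U_{ad}}.$$
Thus $\theta_k(s)=0$ for $s\le1-\varepsilon_k$, and $\theta_k(1)=\varepsilon_k^{-2}$.

**Step 1: a coupled problem.** We seek $q_k\in Y$ and $u_k\in U_{ad}$, with state components $\varphi_k,\xi_k$, such that
$$u_k=(I+s_k\partial\Psi)^{-1}(\bar u-s_kd[q_k]),\tag{13}$$
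$$L^*q_k+\lambda_k=g[q_k],\qquad q_k(T)=q_T,\tag{14}$$
where
$$\lambda_k=a_{k,+}q_k^+-a_{k,-}q_k^-,\qquad a_{k,\pm}=w_{k,\pm}+\theta_k(\mp\varphi_k).$$
Near each obstacle, one sign of $q_k$ is penalized by the prescribed weight. The other sign is penalized near the contact set of the trial state $\varphi_k$.

Given $\tilde q\in L^2(Q)$, define $u$ by (13) with $d[\tilde q]$, and form $a_\pm$ from the state of $u$. Let $\Gamma\tilde q$ be the solution in Lemma 2 with data $F[\tilde q]$.

The resolvent is nonexpansive, so Lemmas 1 and 2 show that $\Gamma$ is continuous and compact. By (3) and (10), it satisfies the time-reversed form of (6) with $C_0$ independent of $k$. So (13)–(14) has a solution with $\|q_k\|\le C$. By (11),
$$\|q_k\|_E+\sum_\pm\int_Qa_{k,\pm}\big(q_k^\pm+(q_k^\pm)^2\big)\le C.\tag{15}$$
Along a subsequence, $q_k\to q$ strongly in $L^2(Q)$ and weakly-star in $E$, and $\lambda_k\to\lambda$ weakly-star in $\mathcal M$. Then $g[q_k]\to g[q]$ and $d[q_k]\to d[q]$ strongly in $L^2$. Passing to the limit in (14) gives (C1), and $(\lambda_k,v)\to\langle\lambda,v\rangle$ for every $v\in\mathcal W$.

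**Step 2: the trial directions converge.** The operator $\mathcal A=\partial\Psi+d[q]$ is maximal monotone. Its domain contains $\bar u$, because $\emptyset\ne\partial j(\bar u)\subset\partial\Psi(\bar u)$. At a point of the domain, the Yosida approximations converge strongly to the element of minimal norm [14, Proposition 2.6]:
$$s^{-1}\big(\bar u-(I+s\mathcal A)^{-1}\bar u\big)\to\mathcal A^0\bar u\qquad(s\downarrow0).$$
Since $(I+s\mathcal A)^{-1}\bar u=(I+s\partial\Psi)^{-1}(\bar u-sd[q])$, nonexpansiveness gives
$$\|u_k-(I+s_k\mathcal A)^{-1}\bar u\|\le s_k\|d[q_k]-d[q]\|.$$
Therefore
$$y_k:=\frac{u_k-\bar u}{s_k}\to y:=-\mathcal A^0\bar u\quad\text{strongly in }L^2(Q)^2.$$
In particular $u_k\to\bar u$. By Lemma 1, $\eta_k:=\|\varphi_k-\bar\varphi\|_\infty\to0$ and $\xi_k\rightharpoonup\bar\xi$.

**Step 3: a one-sided bound for the nonsmooth terms.** Where $a_{k,+}>0$, either $\bar\varphi\ge1-\varepsilon_k$ or $\varphi_k\le-1+\varepsilon_k$. In both cases $\varphi_k-\bar\varphi\le\varepsilon_k$. Likewise $\varphi_k-\bar\varphi\ge-\varepsilon_k$ where $a_{k,-}>0$. By (15),
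$$(\lambda_k,\varphi_k-\bar\varphi)\le C\varepsilon_k.\tag{16}$$

Where $\xi_k^\mp>0$, we have $\varphi_k=\mp1$, and so $a_{k,\pm}\ge\varepsilon_k^{-2}$. Cauchy–Schwarz, (4) and (15) give
$$
\begin{aligned}
(q_k^\pm,\xi_k^\mp)&\le\varepsilon_k\|\xi_k\|\Big(\int_Qa_{k,\pm}(q_k^\pm)^2\Big)^{1/2}\le C\varepsilon_k,\\
(q_k^\pm,\bar\xi^\pm)&\le\varepsilon_k\Big(\int_Q(1+w_{k,\pm})(q_k^\pm)^2\Big)^{1/2}\le C\varepsilon_k.
\end{aligned}\tag{17}
$$
Hence
$$-(q_k,\xi_k-\bar\xi)\le\sum_\pm(q_k^\pm,\ \xi_k^\mp+\bar\xi^\pm)\le C\varepsilon_k.\tag{18}$$

**Step 4: proof of (C2).** By (13), $-y_k-d[q_k]\in\partial\Psi(u_k)$. The subgradient inequality, tested with $\bar u$, gives
$$(d[q_k],u_k-\bar u)+j(u_k)-j(\bar u)\le-s_k\|y_k\|^2.$$
Insert this, (16) and (18) into (12). Since $\varepsilon_k=s_k^2$ and $y_k$ is bounded,
$$\frac{J(u_k)-J(\bar u)}{s_k}\le-\|y_k\|^2+Cs_k.\tag{19}$$

Fix $l$. For large $k$, the point $\bar u+s_ky_l$ lies on the segment from $\bar u$ to $u_l$. B-stationarity and the local Lipschitz continuity of $J$ give
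$$\liminf_{k\to\infty}\frac{J(u_k)-J(\bar u)}{s_k}\ge-C\|y-y_l\|,$$
with $C$ independent of $l$. Together with (19), this yields $\|y\|^2\le C\|y-y_l\|$. Letting $l\to\infty$ gives $y=0$. Thus $0\in\partial\Psi(\bar u)+d[q]$, which is (C2).

**Step 5: proof of (C3) and (C4).** The function $\lambda_k$ vanishes on $\{|\bar\varphi|<1-\varepsilon_k-\eta_k\}$. So $\lambda$ is concentrated on $A$.

By (17) and the strong convergence of $q_k$, we have $(q^\pm,\bar\xi^\pm)=0$ and $(q^\pm,\xi_k^\mp)\to0$. The functional $\xi\mapsto(q^\pm,\xi^\mp)$ is convex and continuous, hence weakly lower semicontinuous. So $(q^\pm,\bar\xi^\mp)=0$ as well. This proves (C3).

Multiply (14) by $\pm\psi q_k^\pm$ and integrate by parts. Since $\pm\lambda_kq_k^\pm\ge0$, we obtain (C4) for $q_k$. Now $q_k^\pm\to q^\pm$ strongly in $L^2(Q)$ and weakly in $L^2(0,T;V)$. The term $\int_Q\psi|\nabla q_k^\pm|^2$ is weakly lower semicontinuous, and all other terms converge. This proves (C4).

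**Step 6: adaptedness.** Put $F=F[q]$ and $z_{k,\pm}=G_{w_{k,\pm}}(F[q_k]^\pm)$. Lemma 2 gives $q_k^\pm\le z_{k,\pm}$. The terminal values do not depend on $k$, so $F[q_k]^\pm\to F^\pm$ in $D$. By linearity, (11) and Lemma 3,
$$z_{k,\pm}\to G_\pm(F^\pm)\ \text{ in }L^2(Q),\qquad w_{k,\pm}z_{k,\pm}\to N_\pm(F^\pm)\ \text{ weakly-star in }\mathcal M.$$
This proves the first inequality in (5).

For large $k$, the function $\theta_k(\mp\varphi_k)$ vanishes on the relatively open set $\{\pm\bar\varphi>0\}\supset A_\pm$. On that set,
$$\pm\lambda_k\le w_{k,\pm}q_k^\pm\le w_{k,\pm}z_{k,\pm}.$$
Passing to the limit proves the second inequality in (5). ∎

## 5. Proof of Theorem A: sufficiency

Suppose that every branch has an adapted C-multiplier. Fix $v\in U_{ad}$ and a sequence $t_n\downarrow0$ that realizes the lower limit in the definition of B-stationarity. Put $u_n=\bar u+t_n(v-\bar u)$, and let $\varphi_n,\xi_n,f_n$ belong to its state. We may assume $\eta_n:=\|\varphi_n-\bar\varphi\|_\infty<\frac12$.

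**Step 1: a branch for this direction.** Define
$$w_{n,\pm}=t_n^{-4}\,\mathbf 1_{\{\varphi_n=\pm1\}}.$$
These weights vanish on $\{\pm\bar\varphi<1-\eta_n\}$, and $\eta_n\to0$.

On $\{\bar\xi>0\}$ we have $\bar f=\bar\xi$ and $\varphi_n\ne-1$. By (7), $\xi_n\rightharpoonup\bar\xi$ and $f_n\to\bar f$ in $L^2(Q)$,
$$\|\bar\xi^+\|^2=\lim_n(\xi_n,\bar\xi^+)=\lim_n\int_{\{\varphi_n=1\}}f_n\bar\xi^+=\lim_n\int_{\{\varphi_n=1\}}(\bar\xi^+)^2.$$
Hence $\int_Q(\bar\xi^+)^2/(1+w_{n,+})\to0$. The same argument applies to the other sign, so the weights are admissible.

Pass to a subsequence that generates a branch, and take an adapted C-multiplier $(q,\lambda)$. Put $F=F[q]$, $z_\pm=G_\pm(F^\pm)$ and $\nu_\pm=N_\pm(F^\pm)$. By (12), (C1)–(C3) and (5),
$$
\begin{aligned}
J(u_n)-J(\bar u)&\ge\int_A(\varphi_n-\bar\varphi)\,d\lambda-(q,\xi_n)-Ct_n^2\\
&\ge-e_{n,+}-e_{n,-}-Ct_n^2,
\end{aligned}\tag{20}
$$
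where
$$e_{n,\pm}=(z_\pm,\xi_n^\pm)+\int_{A_\pm}(1\mp\varphi_n)\,d\nu_\pm\ge0.$$
It remains to prove that $e_{n,\pm}=o(t_n)$. We treat the plus sign. The other case follows by changing the signs of $\varphi$, $\xi$ and $f$.

**Step 2: isolating the upper obstacle.** Choose $\kappa\in C^2(\mathbb R;[0,1])$ with $\kappa=0$ on $(-\infty,0]$ and $\kappa=1$ on $[\frac12,\infty)$. Put
$$c=\kappa(\bar\varphi),\qquad v_n=c\,(\varphi_n-\bar\varphi).$$
By (9), both $c$ and $v_n$ belong to $Y$. By Lemma 1, $v_n$ is continuous on $Q'$ and tends uniformly to zero as $t\downarrow0$. So $v_n\in\mathcal W\cap C(\overline Q)$.

Since $\eta_n<\frac12$, we have $c\xi_n=\xi_n^+$ and $c\bar\xi=\bar\xi^+$. Therefore
$$Lv_n=\ell_n-\xi_n^++\bar\xi^+,\qquad \ell_n=c(f_n-\bar f)+(\varphi_n-\bar\varphi)Lc-2\nabla c\cdot\nabla(\varphi_n-\bar\varphi).$$
Here $Lc\in L^2(Q)$ and $\nabla c\in L^4(Q)$. Estimate (8) and the embedding $E\subset L^3(Q)$ give
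$$\|\ell_n\|_{L^{6/5}(Q)}\le Ct_n.\tag{21}$$

**Step 3: comparing two adjoint equations.** Test $L^*z_++\nu_+=F^+$ with $v_n$. By Lemma 3, $z_+\bar\xi^+=0$ and $\nu_+$ is concentrated on $A_+$, where $v_n=\varphi_n-1$. Hence
$$F^+(v_n)=\int_Qz_+\ell_n-e_{n,+}.\tag{22}$$

Next, test the equation for $z_n=G_{w_{n,+}}(F^+)\ge0$ with $v_n$:
$$F^+(v_n)=\int_Qz_n\ell_n-(z_n,\xi_n^+)+(z_n,\bar\xi^+)+(w_{n,+}z_n,v_n).$$
The last two terms are nonnegative, since $v_n\ge0$ on $\{\varphi_n=1\}$. By (11), $\|z_n\|_{L^2(\{\varphi_n=1\})}\le Ct_n^2$, so $(z_n,\xi_n^+)\le Ct_n^2$. Comparing with (22) and using (21), we get
$$e_{n,+}\le Ct_n\|z_+-z_n\|_{L^6(Q)}+Ct_n^2.$$

Finally, $z_n\to z_+$ in $L^2(Q)$, and $0\le z_n\le G_0(F^+)\in Y\subset L^6(Q)$. By dominated convergence, $z_n\to z_+$ in $L^6(Q)$. Thus $e_{n,+}=o(t_n)$, and (20) shows that $\bar u$ is B-stationary. ∎

## 6. Proof of Theorem B

For parts 1 and 2 we apply the construction of Section 4 to two explicit admissible sequences. In each case we first pass to a subsequence that generates a branch.

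**Part 1.** Take
$$w_{k,\pm}=k^4\,\mathbf 1_{B_{k,\pm}},\qquad B_{k,\pm}=\{\pm\bar\varphi\ge1-1/k\}.$$
Fix $M>0$ and put
$$m_k=\min(q_k^+,M),\qquad v_k=m_k\min\big(1,k(1-\bar\varphi)\big).$$
By (15), $\int_{B_{k,+}}m_k^4\le CM^2k^{-4}$. Moreover,
$$|v_k-m_k|\le m_k\mathbf 1_{B_{k,+}},\qquad|\nabla v_k|\le|\nabla q_k|+k\,m_k\mathbf 1_{B_{k,+}}|\nabla\bar\varphi|.$$
By (9) and Hölder's inequality, $v_k$ is bounded in $L^2(0,T;V)$. It converges in $L^2(Q)$, and hence weakly in $L^2(0,T;V)$, to $\min(q^+,M)$.

Since $0\le v_k\le Mk(1-\bar\varphi)$, we have $v_k\in\mathcal R$. The closed convex cone $\mathcal T$ is weakly closed, so $\min(q^+,M)\in\mathcal T$. Letting $M\to\infty$ gives $q^+\in\mathcal T$. Symmetrically, $-q^-\in\mathcal T$. Hence $q\in\mathcal T$.

**Part 2.** Take $w_{k,\pm}=k\,\mathbf 1_{\{\pm\bar\xi>0\}}$. Let $v\in\mathcal W\cap\mathcal R$ satisfy $v\bar\xi=0$. By scaling, assume $|\bar\varphi+v|\le1$. Then $w_{k,\pm}v=0$, so
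$$(\lambda_k,v)=\sum_\pm\int_Q\theta_k(\mp\varphi_k)\,q_k^\pm\,(\pm v).$$
Where $\theta_k(\mp\varphi_k)>0$, we have $\pm v\ge-1\mp\bar\varphi\ge-\varepsilon_k-\eta_k$. By (15), $(\lambda_k,v)\ge-C(\varepsilon_k+\eta_k)$. Passing to the limit gives (Sλ).

**Part 3.** For $(P_0)$, condition (C2) gives $r=-b_0\bar u_2$ a.e. on $O$. Consider two pairs satisfying (C1) and (C2), and denote differences by hats.

The function $\hat r\in Y$ vanishes a.e. on $O$, and hence so do $\partial_t\hat r$ and $\Delta\hat r$. Since $\chi=0$ and $P(\bar\varphi)>0$ on $O$, the second equation of (2) gives $\hat p=0$ a.e. on $O$. The same argument applied to the first equation gives $\hat q=0$ a.e. on $O$.

Now suppose that $O$ contains $\{|\bar\varphi|>1-\varepsilon\}$. Let $q_{\mathrm I}$ and $q_{\mathrm{II}}$ come from parts 1 and 2. Their difference vanishes on this set, so its bounded truncations belong to $\mathcal R$. Thus $q_{\mathrm{II}}-q_{\mathrm I}\in\mathcal T$, and therefore $q_{\mathrm{II}}\in\mathcal T$. So the multiplier from part 2 satisfies both sign conditions.

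If $O$ has full measure, then $q$ is unique, and (C1) determines $\lambda$. By Theorem A, this one pair is adapted to every branch. ∎

## 7. Two examples

Consider $(P_0)$, writing $u$ for $u_2$, with
$$P\equiv1,\quad\pi(s)=-s,\quad\varphi_0=1,\quad\mu_0=\sigma_0=-1,\qquad J(u)=\tfrac12\|\varphi\|^2+\tfrac12\|u\|^2.$$
For $\bar u=0$, the state is $\bar\varphi=1$, $\bar\mu=\bar\sigma=-1$, $\bar\xi=0$. Here $g[q]=1+\partial_tp+q$ and $q_T=0$.

**Example 1: strong stationarity can fail at a unique global minimizer.** Let $U_{ad}=\{0\le u\le1\}$. For $u\ge0$, the cooperative system
$$\alpha\partial_t\mu-\Delta\mu=\sigma-\mu,\qquad\partial_t\sigma-\Delta\sigma=\mu-\sigma+u$$
has a solution with $\mu,\sigma\ge-1$. Together with $\varphi=1$ and $\xi=\mu+1\ge0$, it solves (1). Thus $J(u)=\frac12|Q|+\frac12\|u\|^2$, and $\bar u=0$ is the unique global minimizer.

Suppose that $(q,\lambda)$ satisfies (C1) and (Sq). Then $q\le0$, and the maximum principle for the cooperative system (2) gives $p\le0$. For $v=e^{t/\beta}-1$ we have $Lv=v+1$, so
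$$\langle\lambda,v\rangle=\int_Q\big(v-p\,\partial_tv-q\big)>0.$$
But $-v\in\mathcal W\cap\mathcal R$ and $\bar\xi=0$, so (Sλ) fails. Hence parts 1 and 2 of Theorem B cannot be merged, and the multiplier in Theorem A must be allowed to depend on the branch.

**Example 2: the new conditions are strictly more selective.** Let $U_{ad}=\{-1\le u\le1\}$. The choice
$$q=p=r=0,\qquad\lambda=dx\,dt$$
satisfies (C1)–(C4) and (Sq). So $\bar u=0$ satisfies the limit system of [1], and it is C- and M-stationary.

Here $O=Q$. The uniqueness argument in Section 6 uses only (C1) and (C2), so this is the only multiplier. It violates (Sλ), as the test function $v=-t$ shows. Theorem B therefore proves that $\bar u=0$ is not a local minimizer.
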